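\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[The Torelli group and character varieties]{The action of the Torelli group on the homology of character varieties of arbitrary rank}
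\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be the fundamental group of a closed oriented surface and let $K$ be a compact connected Lie group. By the work of Atiyah and Bott, the Torelli group acts trivially on the rational equivariant cohomology of $\Hom(\pi,K)$. Cappell, Lee and Miller found that, for $K=\SU(2)$, it acts non-trivially on the ordinary rational homology of $\Hom(\pi,K)/K$. {\it We decide the question of triviality for every $K$ and every genus $g\ge 3$: the action is trivial exactly when $K$ is a torus.} For all other $K$, the kernel of the action of the mapping class group lies in the Johnson kernel. {\it The same bound holds for all non-abelian connected complex reductive groups and for a large class of real groups.}

As an application, we show that the moduli space of semistable bundles of any rank $n\ge 2$ and trivial determinant, on a very general curve of genus $g\geq 3$, has a non-split mixed Hodge structure.
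\end{abstract}

\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction and statement of results.
\vskip .1cm
2. Orbit spaces of the maximal torus: Steps 1 and 2.
\vskip .1cm
3. Proof of Theorem~\ref{thm.cycle}: Steps 3 and 4.
\vskip .1cm
4. The kernel of the action: Proof of Theorem~\ref{thm.main}.
\vskip .1cm
5. Compact groups and conclusions: Proofs of Theorem~\ref{thm.compact} and Corollary~\ref{cor.hodge}.

\section{\bf Introduction and statement of results}

The subject of this paper is the action of the mapping class group on the homology of singular character varieties. Let $\Sigma$ be a closed oriented surface of genus $g\ge3$. Write $\pi=\pi_1(\Sigma)$ and $H=H_1(\Sigma;\Z)$, and let $\omega\in\Lambda^2H$ be the class given by the cup product. The Torelli group $\cI_g$ is the kernel of the action of the mapping class group $\Mod_g$ on $H$. Johnson \cite{Jo80} constructed a $\Mod_g$-equivariant surjective homomorphism
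\[
\tau:\cI_g\longrightarrow \Lambda^3H/(\omega\wedge H)
\]
onto a free abelian group. Its kernel $\cK_g$ is the Johnson kernel.

For a compact connected Lie group $K$, the group $\Mod_g$ acts on $X_K=\Hom(\pi,K)/K$. The first question about the resulting representation on $H_*(X_K;\Q)$ is whether it factors through $\Sp(2g,\Z)$. For equivariant cohomology it does, because that ring is generated by tautological classes \cite{AB83}. The same holds for the smooth moduli spaces of bundles of coprime rank and degree. But $X_K$ is singular, and Cappell, Lee and Miller \cite{CLM00} showed that $\cI_g$ acts non-trivially on $H_*(X_{\SU(2)};\Q)$.

The results known to us for the singular spaces are confined to semisimple rank one. Besides \cite{CLM00}, Daskalopoulos, Wentworth and Wilkin \cite{DWW10} treat $\SL_2(\C)$ and related groups, for $g>3$. In higher rank, Larsen \cite{La26} describes the action for the twisted $\SL_n(\C)$-character varieties, which are smooth.

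\vskip .2cm
{\it Our aim is to answer the question for all compact connected groups and all connected complex reductive groups.}
\vskip .1cm \noindent
$\bullet$ The space $X_{\SU(n)}$ is the moduli space of semistable bundles of rank $n$ with trivial determinant \cite{NS65}. Our representation is therefore the monodromy of the family of these projective varieties.
\vskip .1cm \noindent
$\bullet$ In rank one the cohomology has been computed explicitly. We know of no such computation in higher rank, and our proof does not need one.
\vskip .2cm

We work in the following generality. Let $G$ be the identity component of the group of real points of a reductive algebraic group over $\R$, and let $K\subseteq G$ be a maximal compact subgroup. We assume:
\begin{equation}\label{hyp}
\text{$K$ is non-abelian, and the identity component of $Z(K)$ is central in $G$.}
\end{equation}
This holds for every non-abelian $G$ that is compact or complex. It also holds, for example, for $\SL_n(\R)$ with $n\ge3$. Let $X_G=\Hom(\pi,G)/\!/G$ be the space of closed conjugation orbits. For $3\le m\le g$ put
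\[
d(m)=(m-1)\dim K+\dim Z(K).
\]

\begin{theorem}\label{thm.main}
Assume \eqref{hyp} and let $3\le m\le g$. Then the kernel of the action of $\Mod_g$ on $H_{d(m)}(X_G;\Q)$ is contained in $\cK_g$. In particular, no subgroup of finite index in $\cI_g$ acts trivially.
\end{theorem}

The action is detected on explicit cycles. An epimorphism $p:\pi\to F_m$ onto a free group gives a map $K^m/K\to X_G$. Let $z_p\in H_{d(m)}(X_G;\Q)$ be the image of a fundamental class of $K^m/K$ (see Definition~\ref{def.cycle}). For $G=K$ and $m=g$, these include the middle-dimensional classes of the flat connections that extend over a handlebody. Cup products vanish on $H^1(F_m)$, so $p_*\omega=0$. Hence $p_*\tau(\varphi)\in\Lambda^3\Z^m$ is well defined for $\varphi\in\cI_g$.

\begin{theorem}\label{thm.cycle}
Assume \eqref{hyp}. Let $p:\pi\to F_m$ be an epimorphism with $m\ge3$, and let $\varphi\in\cI_g$. If $p_*\tau(\varphi)\ne0$, then $\varphi_*z_p\ne z_p$.
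\end{theorem}

Put $R=\Hom(\pi,G)$. Let $T$ be a maximal torus of $K$, with normalizer $N$ in $K$ and Weyl group $W=N/T$. Let $r$ be the semisimple rank of $K$. The proof of Theorem~\ref{thm.cycle} has four steps.

\subsection{\it Step 1}
We replace $G$ by $K$, and then $K$ by $N$, using a proper map with $\Q$-acyclic fibers. This gives
\[
H_*(X_G)\cong H_*(R/T)^W.
\]
The class $z_p$ corresponds to the fundamental class of $Y/T$, where $Y=T\times K^{m-1}$.

\subsection{\it Step 2}
We choose subtori $Z(K)^0=S_0\subset S_1\subset\dots\subset S_r=T$ and construct natural maps
\[
H^*(Z^T)=B_r(Z)\xrightarrow{\partial_{r-1}}B_{r-1}(Z)\to\cdots\xrightarrow{\partial_0}B_0(Z)\to H^*(Z/T)
\]
for $T$-spaces $Z$ fixed by $S_0$. For $Z=Y$ these maps are isomorphisms in the top degree.

\subsection{\it Step 3}
The centralizer of $S_{r-1}$ in $K$ has semisimple rank one. We compute a characteristic class for it on the mapping torus of $\varphi$. This gives classes $\kappa\in H^*(R^T)$ and $b\in B_{r-1}(R)$ such that
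\[
\varphi^*b-b=\partial_{r-1}\kappa,
\]
and such that $\kappa$ restricts to a non-zero top class on $Y^T=T^m$.

\subsection{\it Step 4}
We apply the remaining maps $\partial_i$ to this identity and evaluate on $Y/T$.

\vskip .2cm
For compact groups there is also a bound in the other direction. We call an action {\it unipotent} if it preserves a finite filtration and is trivial on the successive quotients.

\begin{theorem}\label{thm.compact}
Let $K$ be a compact connected Lie group and let $g\ge3$.
\begin{enumerate}[\rm(i)]
\item The action of $\cI_g$ on $H^*(X_K;\Q)$ is unipotent. It is trivial if and only if $K$ is a torus.
\item If $K$ has semisimple rank one, the kernel of the action of $\Mod_g$ on $H^*(X_K;\Q)$ equals $\cK_g$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.hodge}
Let $n\ge2$ and $3\le m\le g$. Let $C$ be a very general complex curve of genus $g$, and let $\mathcal M_n(C)$ be the moduli space of semistable bundles on $C$ of rank $n$ and trivial determinant. Then the mixed Hodge structure on $H^{(m-1)(n^2-1)}(\mathcal M_n(C);\Q)$ is not a direct sum of pure Hodge structures.
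\end{corollary}

Here ``very general'' means outside a countable union of proper, locally closed analytic subsets of lower dimension in Teichm\"uller space.

\begin{remarks}
1. We do not determine the exact kernel in semisimple rank at least two. In particular, we do not decide whether $\cK_g$ can act non-trivially for compact $K$. Our cycles lie in the component of the trivial representation, and we make no non-triviality claim for the other components.
\vskip .1cm
2. The rank one phenomenon behind Step 3 is due to \cite{CLM00}. We give a self-contained computation because we need its precise form. The class $\xi$ used there is, up to normalization, the class $\alpha\beta+2\gamma$ of rank two theory \cite{Za95}.
\vskip .1cm
3. Step 1 is classical in the theory of transformation groups \cite{Ol76}. Reductions to the normalizer through maps with acyclic fibers are used in \cite{Ba07} for commuting tuples, and in \cite{Jos20}, by a lemma of Brion, for group imbeddings. The maps in Step 2 are built from the differentials of Atiyah and Bredon \cite{At74, Br74}. Their evaluation on $Y$ is an instance of the iterated residues of \cite{GK96}.
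\end{remarks}

\noindent{\bf Conventions.}
\begin{itemize}
\item Homology and cohomology have rational coefficients unless others are shown.
\item A space with an action of a compact Lie group $Q$ is a closed invariant semialgebraic subset of a representation. Such a space has finitely many orbit types, and excision holds for its closed invariant semialgebraic subsets. The space $R$, with the conjugation action, is of this kind.
\item $Z_{hQ}$ denotes the Borel construction. We use the standard fact that $H^*(Z/Q,Z'/Q)\to H^*_Q(Z,Z')$ is an isomorphism when $Z'$ is closed and invariant and the stabilizers on $Z\setminus Z'$ are finite.
\item A mapping class is represented by a diffeomorphism $\varphi$ that fixes the base point. It acts on $R$ by $\rho\mapsto\rho\circ\varphi_*^{-1}$, and this action commutes with conjugation.
\end{itemize}

\section{\bf Orbit spaces of the maximal torus: Steps 1 and 2}

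\subsection{\bf Step 1 of the proof of Theorem~\ref{thm.cycle}}
We use three known results.
\begin{enumerate}[\rm(a)]
\item The manifold $K/N$ is $\Q$-acyclic, since $H^*(K/T)$ is the regular representation of $W$.
\item If a compact Lie group acts smoothly on a compact $\Q$-acyclic manifold, then the orbit space is $\Q$-acyclic. This is the rational case of the Conner conjecture \cite{Ol76}.
\item Let $Z$ be a closed $G$-stable subset of an algebraic representation of $G$. Then $Z$ deformation retracts $K$-equivariantly onto its set of minimal vectors, and the quotient of that set by $K$ is homeomorphic to $Z/\!/G$ \cite{RS90}. Hence $Z/K\to Z/\!/G$ is a homotopy equivalence.
\end{enumerate}

\begin{proposition}\label{prop.ab}
The projection $R/T\to X_G$ induces an isomorphism $H_*(R/T)^W\to H_*(X_G)$ that commutes with mapping classes.
\end{proposition}

\begin{proof}
The map $R/N\to R/K$ is proper. Its fiber over the class of $\rho$ is the quotient of $K/N$ by the stabilizer $K_\rho$, and this is acyclic by (a) and (b). By the Vietoris--Begle theorem, the map is a rational homology isomorphism. Since $W$ is finite, $H_*(R/T)^W\cong H_*(R/N)$. Finally, $R/K\to X_G$ is a homotopy equivalence by (c). All these projections commute with automorphisms of $\pi$.
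\end{proof}

\subsection{\bf Step 2 of the proof of Theorem~\ref{thm.cycle}}
Let $\alpha_1,\dots,\alpha_r$ be simple roots of $K$, and let $\ell=\dim T$. By \eqref{hyp}, $r\geq 1$. For $0\le i\le r$ put
\[
S_i=\Bigl(\,\bigcap_{j\le r-i}\ker\alpha_j\Bigr)^0,\qquad L_i=Z_K(S_i),\qquad Q_i=T/S_i .
\]
Then $L_i$ is connected, with simple roots $\alpha_1,\dots,\alpha_{r-i}$, and $S_i=Z(L_i)^0$. For $i<r$, the root $\alpha_{r-i}$ is a character of $Q_i$ that is non-trivial on the circle $S_{i+1}/S_i$. Let $\chi_i\in H^2(BQ_i)$ be its Chern class. Fix $m\ge3$ and put
\[
n_i=\tfrac12(m-1)(\dim L_i-\dim L_{i+1}).
\]
In particular $n_{r-1}=m-1$.

For a $T$-space $Z$ and a subtorus $S$, let $Z^{>S}$ be the set of points whose stabilizer has identity component strictly containing $S$. It is a finite union of fixed sets of subtori, and so it is closed. Put
\[
B_i(Z)=H^*(Z^{S_i}/T,\;Z^{>S_i}/T)\cong H^*_{Q_i}(Z^{S_i},Z^{>S_i}).
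\]
Thus $B_r(Z)=H^*(Z^T)$. If $S_0$ acts trivially on $Z$, there is a natural map $B_0(Z)\to H^*(Z/T)$. By \eqref{hyp}, this applies to $Z=R$.

Fix $i<r$ and write $Z'=Z^{>S_i}$. Let $Z''$ be the union of the sets $Z^{S}$ over all subtori $S\supsetneq S_i$ other than $S_{i+1}$. This is again a finite union of fixed sets. Since $\dim S_{i+1}=\dim S_i+1$, we have
\[
Z'=Z^{S_{i+1}}\cup Z'',\qquad Z^{S_{i+1}}\cap Z''=Z^{>S_{i+1}} .
\]
By excision, $B_{i+1}(Z)\cong H^*(Z'/T,Z''/T)$.

\begin{definition}
The map $\partial_i:B_{i+1}(Z)\to B_i(Z)$ is the composite
\[
H^*(Z'/T,Z''/T)\to H^*_{Q_i}(Z',Z'')\xrightarrow{\ \chi_i^{\,n_i-1}\ }H^*_{Q_i}(Z',Z'')\xrightarrow{\ \delta\ }H^*_{Q_i}(Z^{S_i},Z'),
\]
where the first map is pull-back and $\delta$ is the coboundary of the triple. It has degree $2n_i-1$ and is natural for all $T$-maps.
\end{definition}

Now let $Y=T\times K^{m-1}\subseteq K^m$, with $N$ acting by conjugation. Then $Y^{S_i}=T\times L_i^{m-1}$. Put
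\[
d_i=\ell+(m-1)\dim L_i-(r-i).
\]
We have $d_0=d(m)$, $d_r=m\ell$ and $d_i-d_{i+1}=2n_i-1$.

\begin{proposition}\label{prop.top}
\begin{enumerate}[\rm(i)]
\item Each $B_i^{d_i}(Y)$ has dimension one, and each map $\partial_i:B_{i+1}^{d_{i+1}}(Y)\to B_i^{d_i}(Y)$ is an isomorphism.
\item The map $B_0^{d_0}(Y)\to H^{d_0}(Y/T)$ is an isomorphism, and $W$ acts trivially on its target.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $Y_i=Y^{S_i}\setminus Y^{>S_i}$. If $S\supsetneq S_i$ is a subtorus, then $Z_K(S)$ has codimension at least two in $L_i$. So $Y_i$ is obtained from a closed connected oriented manifold by removing finitely many submanifolds of codimension at least two. It is therefore connected. The torus $Q_i$ acts on it with finite stabilizers, so $Y_i/T$ is a connected oriented orbifold of dimension $d_i$. Since $Y$ is compact, $B_i(Y)=H_c^*(Y_i/T)$. This proves the first assertion.

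The set $Y^{S_i}\setminus Y''=Y_i\cup Y_{i+1}$ is a manifold, in which $Y_{i+1}$ is a closed submanifold of codimension $2n_i$. The map $\delta$ is the coboundary for this decomposition, in equivariant cohomology with compact supports. The circle $D=S_{i+1}/S_i$ acts on each normal space $V$ without non-zero fixed vectors.

Replace $Y_{i+1}$ by its normal sphere bundle. We obtain a manifold with boundary $\widehat Y$ and a proper equivariant map $\widehat Y\to Y_i\cup Y_{i+1}$. The group $Q_i$ acts on $\widehat Y$ with finite stabilizers. So $\widehat Y/Q_i$ is an oriented orbifold with interior $Y_i/T$ and connected boundary $E$. The map $f:E\to Y_{i+1}/T$ is an orbifold fibration, whose fibers are finite quotients of the weighted projective space $S(V)/D$ of real dimension $2n_i-2$.

On a fiber, $\chi_i$ is a non-zero multiple of the rational Euler class of $S(V)\to S(V)/D$. By the Gysin sequence, the integral of $\chi_i^{n_i-1}$ over a fiber is non-zero. Hence, if $u\in H_c^{d_{i+1}}(Y_{i+1}/T)$ is non-zero, then $\chi_i^{n_i-1}f^*u$ has non-zero integral over $E$. By naturality, $\partial_iu$ is the image of this class under the coboundary
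\[
H_c^{d_i-1}(E)\longrightarrow H_c^{d_i}(Y_i/T).
\]
By Stokes' theorem this map preserves integrals up to sign. So $\partial_iu\ne0$.

(ii) Let $S\supsetneq S_0$ be a subtorus and let $j=\dim S/S_0$. The roots span the rational character space of $T/S_0$, so at least $j$ positive roots are non-trivial on $S$. Hence $Y^S$ has codimension at least $2j(m-1)\ge4j$ in $Y$. The points whose stabilizer has identity component $S$ thus give a stratum of dimension at most $d_0-3j$ in $Y/T$. So $\dim Y^{>S_0}/T\le d_0-3$, which gives the isomorphism.

An element of $N$ over $w\in W$ multiplies the orientation of $T$ by $\det w$, and it preserves the orientation of $K^{m-1}$. It also multiplies the orientation of $T/S_0$ by $\det w$. It therefore preserves the orientation of $Y_0/T$.
\end{proof}

\begin{definition}\label{def.cycle}
Let $[Y/T]$ be a fundamental class in $H_{d(m)}(Y/T)\cong\Q$. An epimorphism $p:\pi\to F_m$ gives an $N$-equivariant map
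\[
j_p:Y\subseteq K^m=\Hom(F_m,K)\longrightarrow R .
\]
Put $\tilde z_p=j_{p*}[Y/T]$. By Proposition~\ref{prop.top}(ii), it lies in $H_{d(m)}(R/T)^W$. We define $z_p$ to be the image of $|W|^{-1}\tilde z_p$ in $H_{d(m)}(X_G)$.
\end{definition}

The map $Y/N\to K^m/K$ is onto, and it is bijective over the dense set where the first coordinate has centralizer $T$. So this definition agrees with the description of $z_p$ in the introduction.

\section{\bf Proof of Theorem~\ref{thm.cycle}: Steps 3 and 4}

\subsection{\bf Mapping tori}
For a homeomorphism $\varphi$ of a space $U$, let $U_\varphi\to S^1$ be the mapping torus. Let $s$ denote a generator of $H^1(S^1;\Z)$ and also its pull-backs.

\begin{lemma}\label{lem.wang}
Suppose that $\varphi$ is the identity on a subspace $U'\subseteq U$. Suppose that a class in $H^k(U_\varphi)$ restricts on $U'\times S^1$ to $u\times s$, where $u\in H^{k-1}(U')$. Then there is $b\in H^k(U,U')$ with $\varphi^*b-b=\pm\delta u$.
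\end{lemma}

\begin{proof}
The cochain complex of $U_\varphi$ is naturally quasi-isomorphic to the homotopy fiber of $\varphi^*-1$ on $C^*(U)$. So the given class is represented by cochains $(x,y)$ on $U$ with $dx=0$ and $dy=\varphi^*x-x$. On $U'$, the hypothesis says that $x$ is exact and that $y$ is a cocycle representing $\pm u$.

Write $x|_{U'}=dw$ and extend $w$ to $U$. Replace $(x,y)$ by $(x-dw,\ y-\varphi^*w+w)$. This does not change $y|_{U'}$, and now $x$ is a relative cocycle. The relative cocycle $\varphi^*x-x=dy$ represents $\pm\delta u$. So we may take $b=[x]$.
\end{proof}

From now on, $\varphi$ represents an element of $\cI_g$. The base point gives a section $\sigma$ of the surface bundle $\Sigma_\varphi\to S^1$. Let $\gamma_1,\dots,\gamma_{2g}$ be a basis of $H$. By the Wang sequence, the dual basis of $H^1(\Sigma)$ extends uniquely to classes $e_i\in H^1(\Sigma_\varphi)$ with $\sigma^*e_i=0$. Put
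\[
t=\sum_{i<j<k}\langle e_ie_je_k,[\Sigma_\varphi]\rangle\;\gamma_i\wedge\gamma_j\wedge\gamma_k\ \in\Lambda^3H .
\]
Johnson's description of $\tau$ by mapping tori \cite{Jo83} says that, up to a universal sign, $\tau(\varphi)$ is the class of $t$ modulo $\omega\wedge H$.

\subsection{\bf Step 3 of the proof of Theorem~\ref{thm.cycle}}
Write
\[
S=S_{r-1},\quad L=L_{r-1},\quad Q=T/S,\quad \chi=\chi_{r-1}.
\]
Thus $Q$ is a circle and $\chi$ is the Chern class of $\alpha_1$. Let $M=Z_G(S)$ and $A=Z_G(T)$. Then
\[
R^S=\Hom(\pi,M),\qquad R^{>S}=R^T=\Hom(\pi,A).
\]
The Cartan decomposition $G=K\exp\mathfrak p$ gives $M=L\exp\mathfrak p^S$ and $A=T\exp\mathfrak p^T$. So $M$ is connected and reductive, with maximal compact subgroup $L$. The group $A$ is abelian, because $[\mathfrak p^T,\mathfrak p^T]$ lies in $\operatorname{Lie}T$ and is orthogonal to it for an invariant form. So $R^T=\Hom(H,A)$ is connected, and $\varphi$ acts on it as the identity. We extend characters of $T$ to $A$ by making them trivial on $\exp\mathfrak p^T$.

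For a character $\lambda$ of $T$ and $\gamma\in H$, let $\theta_\lambda(\gamma)\in H^1(R^T)$ be the class of the circle-valued function $\rho\mapsto\lambda(\rho(\gamma))$. Extend $\theta=\theta_{\alpha_1}$ to a ring homomorphism $\Lambda^*H\to H^*(R^T)$.

The group $M/S$ has maximal compact subgroup $L/S$, which is $\SU(2)$ or $\mathrm{SO}(3)$ and has maximal torus $Q$. So there is a class in $H^4(B(M/S))$ that restricts to $\chi^2$ on $BQ$.

Consider the universal principal $M/S$-bundle over $R^S\times\Sigma$, whose restriction to $\{\rho\}\times\Sigma$ is $\widetilde\Sigma\times_\rho M/S$. It is $Q$-equivariant, with $Q$ acting on $M/S$ by left multiplication. The base point preserving lift of $\varphi$ to $\widetilde\Sigma$ gives a $Q$-equivariant automorphism of this bundle, covering $\varphi\times\varphi$. We therefore obtain a principal $M/S$-bundle over the total space of the surface bundle
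\[
q:\bigl((R^S)_{hQ}\times\Sigma\bigr)_\varphi\longrightarrow\bigl((R^S)_{hQ}\bigr)_\varphi .
\]
Let $P$ be its characteristic class of degree four corresponding to $\chi^2$. Let $q_!$ be integration over the fiber, and let $\sigma$ again be the section given by the base point. Define
\[
\xi=q_!(P^2)-6\,\sigma^*P\cdot q_!(P)\ \in H^6\bigl(((R^S)_{hQ})_\varphi\bigr).
\]

\begin{lemma}\label{lem.xi}
\begin{enumerate}[\rm(i)]
\item On $BQ\times R^T\times\Sigma_\varphi$ we have $P=(\chi+\Theta)^2$, where $\Theta=\pm\sum_i\theta(\gamma_i)e_i$.
\item On $BQ\times R^T\times S^1$ we have $\xi=\pm24\,\chi\,\theta(t)\,s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Over $R^T$ the structure group reduces to $A/S$, which is homotopy equivalent to $Q$. Hence $P=c^2$, where $c$ is the Chern class of the line bundle associated with $\alpha_1$. We find the K\"unneth components of $c$ in
\[
H^2(BQ\times R^T)\ \oplus\ H^1(R^T)\otimes H^1(\Sigma_\varphi)\ \oplus\ H^2(\Sigma_\varphi).
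\]
Along the section, the bundle is pulled back from $BQ$. So the first component is $\chi$, and the second involves only the classes $e_i$. Over a point of $BQ$ and the trivial representation, the bundle on $\Sigma_\varphi$ is trivial. So the third component vanishes. Finally, restrict to the product of $R^T$ with a loop representing $\gamma_i$. There the line bundle has clutching function $\rho\mapsto\alpha_1(\rho(\gamma_i))$. So the second component is $\Theta$.

(ii) We have $q_!(1)=q_!(\Theta)=0$ for reasons of degree. Also $\Theta^4=0$, because $\Sigma_\varphi$ has dimension three. Hence
\[
\sigma^*P=\chi^2,\qquad q_!(P)=q_!(\Theta^2),\qquad q_!(P^2)=6\chi^2q_!(\Theta^2)+4\chi\,q_!(\Theta^3).
\]
It follows that $\xi=4\chi\,q_!(\Theta^3)$. Now
\[
\Theta^3=\pm6\sum_{i<j<k}\theta(\gamma_i)\theta(\gamma_j)\theta(\gamma_k)\,e_ie_je_k,
\]
so $q_!(\Theta^3)=\pm6\,\theta(t)\,s$.
\end{proof}

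\begin{proposition}\label{prop.rankone}
Suppose that $p_*\tau(\varphi)\ne0$. Then there are $\kappa\in H^{m\ell}(R^T)$ and $b\in B_{r-1}(R)$ such that
\[
\varphi^*b-b=\partial_{r-1}\kappa\qquad\text{and}\qquad j_p^*\kappa\ne0\ \text{ in } H^{m\ell}(T^m).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem.wang} and~\ref{lem.xi}(ii), there is $b_0\in H^6_Q(R^S,R^T)$ with
\begin{equation}\label{eq.b0}
\varphi^*b_0-b_0=\delta(\chi\,\theta(t)).
\end{equation}
We multiply this identity by $\varphi$-invariant classes of two kinds.

First, for $\gamma\in H$, let $\psi(\gamma)\in H^3_Q(R^S)$ be the slant product with $\gamma$ of the restriction of $P$ to $(R^S)_{hQ}\times\Sigma$. It is invariant, since $\varphi$ preserves both $P$ and $\gamma$. By Lemma~\ref{lem.xi}(i), it restricts to $\pm2\chi\,\theta(\gamma)$ on $R^T$.

Second, $S$ is a central torus of the reductive group $M$, so $S\cap[M,M]$ is finite. We can therefore choose unitary characters $\lambda_2,\dots,\lambda_\ell$ of $M$ whose restrictions to $S$ are linearly independent. The functions $\rho\mapsto\lambda_k(\rho(\gamma))$ on $R^S$ are invariant under $T$ and under $\varphi$. They define $\varphi$-invariant classes $v_k(\gamma)\in H^1_Q(R^S)$, which restrict to $\theta_{\lambda_k}(\gamma)$ on $R^T$. Since $\alpha_1$ is non-trivial on $T$ and trivial on $S$, the characters $\alpha_1,\lambda_2,\dots,\lambda_\ell$ form a basis of the rational character space of $T$.

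We have $p_*t\ne0$. Number the standard basis $f_1,\dots,f_m$ of $H_1(F_m;\Z)$ so that $f_1\wedge f_2\wedge f_3$ has a non-zero coefficient in $p_*t$. Choose $h_j\in H$ with $p_*h_j=f_j$, and put
\begin{align*}
\eta&=\prod_{j=4}^m\psi(h_j)\cdot\prod_{k=2}^{\ell}\prod_{j=1}^m v_k(h_j),\\
\kappa&=\theta(t)\cdot\prod_{j=4}^m\theta(h_j)\cdot\prod_{k=2}^{\ell}\prod_{j=1}^m\theta_{\lambda_k}(h_j).
\end{align*}
The coboundary is linear over $H^*_Q(R^S)$. So \eqref{eq.b0} gives
\[
\varphi^*(b_0\eta)-b_0\eta=\pm2^{m-3}\,\delta(\chi^{m-2}\kappa)=\pm2^{m-3}\,\partial_{r-1}\kappa ,
\]
where we have used $n_{r-1}=m-1$. We take $b=\pm2^{3-m}b_0\eta$.

The pull-backs of the $m\ell$ classes $\theta(h_j)$ and $\theta_{\lambda_k}(h_j)$ form a basis of $H^1(T^m)$. The class $j_p^*\theta(t)$ depends only on $p_*t$. Every monomial of $p_*t$ other than $f_1\wedge f_2\wedge f_3$ contains some $f_j$ with $j\ge4$, and so contributes zero to $j_p^*\kappa$. Hence $j_p^*\kappa$ is a non-zero multiple of the product of all the basis elements.
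\end{proof}

\subsection{\bf Step 4 of the proof of Theorem~\ref{thm.cycle}}
Let $a\in H^{d(m)}(R/T)$ be the image of $\partial_0\partial_1\cdots\partial_{r-2}\,b$. If $r=1$, this means the image of $b$. The maps $\partial_i$ commute with $\varphi^*$, so $\varphi^*a-a$ is the image of $\partial_0\cdots\partial_{r-1}\kappa$. They also commute with $j_p^*$. Therefore
\[
\langle a,\ \varphi_*\tilde z_p-\tilde z_p\rangle
=\langle j_p^*(\varphi^*a-a),\,[Y/T]\rangle
=\langle\partial_0\cdots\partial_{r-1}\,j_p^*\kappa,\,[Y/T]\rangle .
\]
By Proposition~\ref{prop.rankone}, $j_p^*\kappa$ is a non-zero element of $B_r^{d_r}(Y)$. By Proposition~\ref{prop.top}, the right-hand side is non-zero.

Thus $\varphi_*\tilde z_p-\tilde z_p$ is a non-zero element of $H_{d(m)}(R/T)$. It is $W$-invariant, because $\tilde z_p$ is and $\varphi$ commutes with $W$. By Proposition~\ref{prop.ab}, its image $|W|(\varphi_*z_p-z_p)$ in $H_{d(m)}(X_G)$ is non-zero. This proves Theorem~\ref{thm.cycle}. \qed

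\section{\bf The kernel of the action: Proof of Theorem~\ref{thm.main}}

Recall that $U=(\Lambda^3H/(\omega\wedge H))\otimes\Q$ is a non-trivial irreducible representation of $\Sp(2g,\Q)$ for $g\ge3$.

\begin{lemma}\label{lem.isotropic}
Let $3\le m\le g$ and $0\ne u\in U$. Then there is an epimorphism $p:\pi\to F_m$ with $p_*u\ne0$.
\end{lemma}

\begin{proof}
Let $p_0:\pi\to F_m$ be the epimorphism that sends the standard generators $a_1,\dots,a_m$ to a free basis and kills all the other standard generators. Then $p_{0*}:U\to\Lambda^3\Q^m$ is non-zero. Consider the intersection of the kernels of $p_*$ over all epimorphisms $p:\pi\to F_m$. It is a proper subspace of $U$, and it is stable under $\Mod_g$. The image of $\Mod_g$ is $\Sp(2g,\Z)$, which is Zariski dense in the symplectic group. So this subspace is zero.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm.main}.}
Let $\Gamma$ be the kernel of the action of $\Mod_g$ on $H_{d(m)}(X_G)$. The target of $\tau$ is torsion-free, so Lemma~\ref{lem.isotropic} and Theorem~\ref{thm.cycle} give
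\[
\Gamma\cap\cI_g\subseteq\cK_g .
\]

Now let $\varphi\in\Gamma$ be arbitrary. For each $\psi\in\cI_g$, the commutator $\varphi\psi\varphi^{-1}\psi^{-1}$ lies in $\Gamma\cap\cI_g$. Hence $\varphi_*\tau(\psi)=\tau(\psi)$. As $\tau$ is surjective, $\varphi$ acts trivially on $U$.

The kernel of the action of $\Sp(2g,\Q)$ on $U$ is a proper normal subgroup, so it lies in $\{\pm1\}$. The element $-1$ acts on $U$ by $-1$, so this kernel is trivial. Therefore $\varphi\in\cI_g$, and hence $\varphi\in\cK_g$.

The last assertion of the theorem holds because $\cI_g/\cK_g$ is infinite. \qed

\section{\bf Compact groups and conclusions}

In this section $G=K$ is compact. We use the following theorem of Atiyah and Bott \cite[\S\S2, 9, 10]{AB83}; see \cite{Ra92} for the convergence of the Yang--Mills flow.

Let $L$ be a compact connected Lie group. The components of $\Hom(\pi,L)$ are distinguished by the topological type of the associated bundle. The rational $L$-equivariant cohomology of each component is generated by the K\"unneth components of the characteristic classes of the universal bundle.

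It follows that $\cI_g$ acts trivially on $H^*_L(\Hom(\pi,L))$. If $T$ is a maximal torus of $L$, the same holds for
\[
H^*_T(\Hom(\pi,L))=H^*(BT)\otimes_{H^*(BL)}H_L^*(\Hom(\pi,L)).
\]
Let $\widetilde\cI$ be the inverse image of $\cI_g$ in $\operatorname{Aut}(\pi)$. Taking $L=Z_K(S)$, we obtain:
\begin{equation}\label{eq.AB}
\text{$\widetilde\cI$ acts trivially on $H_T^*(R^S)$ for every subtorus $S\subseteq T$.}
\end{equation}

\vskip .1cm
\noindent{\bf Proof of Theorem~\ref{thm.compact}.}
(i) The class of unipotent representations is closed under subquotients and extensions. The family of sets $R^S$ is closed under intersections. So \eqref{eq.AB} and the Mayer--Vietoris sequence show that $\widetilde\cI$ acts unipotently on the $T$-equivariant cohomology of any finite union of these sets. It therefore acts unipotently on
\[
H^*_T(R^S,R^{>S})\cong H^*(R^S/T,R^{>S}/T)\otimes H^*(BS),
\]
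and hence on $H^*(R^S/T,R^{>S}/T)$.

Filter $R/T$ by the dimension of the stabilizer. The relative cohomology groups of this filtration are finite sums of the groups just considered. So the action on $H^*(R/T)$ is unipotent, and so is the action on its subspace $H^*(X_K)$.

If $K$ is a torus, then $\cI_g$ acts trivially on $X_K=\Hom(H,K)$. Otherwise the action on cohomology is non-trivial by Theorem~\ref{thm.main}.

(ii) Here $Q=T/S_0$ is a circle, and $H^*(R/T,R^T)\cong H^*_Q(R,R^T)$. This gives an exact sequence
\[
H_Q^{*-1}(R^T)\longrightarrow H^*(R/T)\longrightarrow H_Q^*(R)\oplus H^*(R^T).
\]
Since $S_0$ acts trivially on $R$, the ring $H^*_Q(R)$ imbeds in $H^*_T(R)$. So $\widetilde\cI$ acts trivially on the outer terms, by \eqref{eq.AB}.

It follows that $(\varphi^*-1)(\psi^*-1)=0$ on $H^*(X_K)$ for all $\varphi,\psi\in\cI_g$. Thus $\varphi\mapsto\varphi^*-1$ is a homomorphism from $\cI_g$ to a rational vector space. Johnson \cite{Jo85} proved that $\tau$ induces an isomorphism $H_1(\cI_g;\Q)\cong U$ for $g\ge3$. So this homomorphism vanishes on $\cK_g$. The opposite inclusion is Theorem~\ref{thm.main}. \qed

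\vskip .2cm
\noindent{\bf Proof of Corollary~\ref{cor.hodge}.}
Let $\mathcal B$ be the moduli space of curves of genus $g$ with level three structure. Its fundamental group $\Gamma_3$ has finite index in $\Mod_g$ and contains $\cI_g$. The varieties $\mathcal M_n(C)$ form a projective family over $\mathcal B$ \cite{Si94}. Put $d=(m-1)(n^2-1)$. By the Narasimhan--Seshadri correspondence, their cohomology groups of degree $d$ form a local system $\mathbb V$, whose monodromy is the action of $\Gamma_3$ on $H^d(X_{\SU(n)})$.

On a non-empty Zariski open set $\mathcal B'\subseteq\mathcal B$, the local system $\mathbb V$ underlies a graded-polarizable variation of mixed Hodge structure \cite{Sa90}. The map $\pi_1(\mathcal B')\to\Gamma_3$ is onto. The weight-graded pieces of $\mathbb V$ are semisimple representations of $\Gamma_3$ \cite[4.2.6]{De71}. The normal subgroup $\cI_g$ acts unipotently on them, by Theorem~\ref{thm.compact}(i). It therefore acts trivially on them.

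On the universal cover of $\mathcal B'$, the weight filtration of $\mathbb V$ has countably many flat rational splittings. For each of them, the set of points at which it is a splitting of mixed Hodge structures is a closed analytic subset.

Suppose that one of these subsets is the whole cover. A splitting of a mixed Hodge structure is unique, because there are no non-zero morphisms between pure Hodge structures of different weights. So this splitting is invariant under monodromy. Then $\cI_g$ acts trivially on $\mathbb V$, contrary to Theorem~\ref{thm.main}.

All these subsets are therefore proper, and the mixed Hodge structure does not split at any point outside their union. \qed

\begin{thebibliography}{DWW10}

\bibitem[At74]{At74} M.~F. Atiyah, {\it Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem[AB83]{AB83} M.~F. Atiyah and R.~Bott, {\it The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A {\bf 308} (1983), 523--615.

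\bibitem[Ba07]{Ba07} T.~Baird, {\it Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. {\bf 7} (2007), 737--754.

\bibitem[Br74]{Br74} G.~E. Bredon, {\it The free part of a torus action and related numerical equalities}, Duke Math. J. {\bf 41} (1974), 843--854.

\bibitem[CLM00]{CLM00} S.~E. Cappell, R.~Lee and E.~Y. Miller, {\it The action of the Torelli group on the homology of representation spaces is nontrivial}, Topology {\bf 39} (2000), 851--871.

\bibitem[DWW10]{DWW10} G.~D. Daskalopoulos, R.~A. Wentworth and G.~Wilkin, {\it Cohomology of $\SL(2,\C)$ character varieties of surface groups and the action of the Torelli group}, Asian J. Math. {\bf 14} (2010); arXiv:0808.0131.

\bibitem[De71]{De71} P.~Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem[GK96]{GK96} V.~Guillemin and J.~Kalkman, {\it The Jeffrey--Kirwan localization theorem and residue operations in equivariant cohomology}, J. Reine Angew. Math. {\bf 470} (1996), 123--142.

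\bibitem[Jo80]{Jo80} D.~Johnson, {\it An abelian quotient of the mapping class group $\cI_g$}, Math. Ann. {\bf 249} (1980), 225--242.

\bibitem[Jo83]{Jo83} D.~Johnson, {\it A survey of the Torelli group}, Contemp. Math. {\bf 20} (1983), 165--179.

\bibitem[Jo85]{Jo85} D.~Johnson, {\it The structure of the Torelli group III: the abelianization of $\cI$}, Topology {\bf 24} (1985), 127--144.

\bibitem[Jos20]{Jos20} R.~Joshua, {\it Equivariant derived categories for toroidal group imbeddings}, arXiv preprint, 2020.

\bibitem[La26]{La26} A.~Larsen, {\it Mapping class group action on the cohomology of the $\SL_n$ character variety}, arXiv:2603.12484.

\bibitem[NS65]{NS65} M.~S. Narasimhan and C.~S. Seshadri, {\it Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. {\bf 82} (1965), 540--567.

\bibitem[Ol76]{Ol76} R.~Oliver, {\it A proof of the Conner conjecture}, Ann. of Math. {\bf 103} (1976), 637--644.

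\bibitem[Ra92]{Ra92} J.~R{\aa}de, {\it On the Yang--Mills heat equation in two and three dimensions}, J. Reine Angew. Math. {\bf 431} (1992), 123--163.

\bibitem[RS90]{RS90} R.~W. Richardson and P.~J. Slodowy, {\it Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. {\bf 42} (1990), 409--429.

\bibitem[Sa90]{Sa90} M.~Saito, {\it Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. {\bf 26} (1990), 221--333.

\bibitem[Si94]{Si94} C.~Simpson, {\it Moduli of representations of the fundamental group of a smooth projective variety I, II}, Publ. Math. IH\'ES {\bf 79} (1994), 47--129, and {\bf 80} (1994), 5--79.

\bibitem[Za95]{Za95} D.~Zagier, {\it On the cohomology of moduli spaces of rank two vector bundles over curves}, in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995, 533--563.

\end{thebibliography}

\end{document}
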